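# A short proof of Mhaskar's theorem on positive quadrature at scattered nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mhaskar proved that every Jacobi weight admits positive quadrature formulas on quasi-uniform scattered nodes, of degree proportional to the number of nodes. The weights are comparable to the Christoffel function and satisfy an $L^1$ Marcinkiewicz–Zygmund inequality. We give a short proof of the full theorem, for all $\alpha,\beta>-1$. The only polynomial inequality we quote is Bernstein's classical $\|T'\|_\infty\le n\|T\|_\infty$. All weighted estimates follow by applying it to a polynomial multiplied by a power of the Fejér kernel, and then using Fubini's theorem.

## 1. Introduction

### The theorem

Let $\Pi_t$ be the space of real polynomials of degree at most $t$. For a finite positive measure $\mu$ with support $[-1,1]$, write $\|P\|_1=\int|P|\,d\mu$ and $\|P\|_\infty=\max_{[-1,1]}|P|$. If $p_0,p_1,\dots$ are the orthonormal polynomials of $\mu$, the Christoffel function is

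$$
\lambda_m(x)=\Big(\sum_{j<m}p_j(x)^2\Big)^{-1}=\min\Big\{\int P^2\,d\mu:\ P\in\Pi_{m-1},\ P(x)=1\Big\}. \tag{1}
$$

The second equality follows from the Cauchy–Schwarz inequality.

Let $Z=\{\cos\theta_1,\dots,\cos\theta_M\}$, where $0=\theta_0<\theta_1<\dots<\theta_{M+1}=\pi$. Mhaskar [8] assumes that $\delta_Z\le\rho q_Z$ and $\pi/(2m)\le\delta_Z\le\pi/m$. Here $q_Z$ is half the smallest gap $\theta_{j+1}-\theta_j$, and $\delta_Z$ is the mesh norm. Whether $\delta_Z$ is taken to be half the largest gap or the covering radius of $\{\theta_1,\dots,\theta_M\}$ in $[0,\pi]$, these assumptions imply

$$
\frac{\pi}{\rho m}\le\theta_{j+1}-\theta_j\le\frac{2\pi}{m}\qquad(0\le j\le M). \tag{2}
$$

We use only (2).

**Theorem 1** (Mhaskar [8, Theorem 4.1]). *Let $\alpha,\beta>-1$ and $d\mu=(1-x)^\alpha(1+x)^\beta\,dx$. There is $a=a(\alpha,\beta)>0$ with the following property. If $\rho\ge1$, $m\ge1$ is an integer and $Z$ satisfies (2), then there are positive numbers $w_z$, $z\in Z$, such that:*

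(i) $\displaystyle\sum_{z\in Z}w_zP(z)=\int P\,d\mu$ *for all $P\in\Pi_{am}$;*

(ii) $c_1\lambda_m(z)\le w_z\le c_2\lambda_m(z)$ *for all $z\in Z$, where $c_1,c_2>0$ depend only on $\alpha,\beta,\rho$;*

(iii) $\displaystyle\frac5{12}\|P\|_1\le\sum_{z\in Z}w_z|P(z)|\le\frac74\|P\|_1$ *for all $P\in\Pi_{am}$.*

The statement in [8] also allows $a$ to depend on $\rho$, and leaves the constants in (iii) unspecified. Complex polynomials are covered by taking real and imaginary parts, at the cost of a factor 2 in (iii).

### Earlier proofs

**Mhaskar's proof** [8] quotes three weighted results: a Markov–Bernstein inequality, a Nikolskii inequality, and Nevai's estimate of $\lambda_m$ [11]. It estimates the end cells and the interior cells of a partition separately. The weights come from an extension theorem for positive functionals, following [9]. Their lower bound uses a device from [10], and their upper bound needs a further argument with the Christoffel–Darboux kernel.

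**The theory of doubling weights** gives more general results. Mastroianni and Totik [7] proved the one-dimensional polynomial inequalities in this generality. They replace the weight by a local average, approximate that average by a polynomial, and compare the resulting norms.

The most streamlined route to the full theorem that I know is Dai's [2], presented in [3, Chapters 5–6] and axiomatized by Xu [12, 13]. It uses the Peetre-type maximal function
$$\max_y|P(y)|\,(1+n\,d(x,y))^{-\kappa},$$
where $d$ is the intrinsic distance. This function is bounded in weighted $L^p$ by means of highly localized reproducing kernels, estimates for their differences, and the Hardy–Littlewood maximal theorem. An oscillation estimate and Farkas' lemma then give the weights.

**The heat kernel approach** of Coulhon, Kerkyacharian and Petrushev [1] also covers Jacobi weights. It rests on Gaussian bounds for the heat kernel, a localized functional calculus, and the Hahn–Banach theorem. See [5] for related results on manifolds.

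### What is new

The contribution is the proof, and mainly Lemma 3. In Dai's maximal function we replace the decaying factor by a *polynomial* $Q_x$ that peaks at $x$:
$$P^*(x)=\|PQ_x\|_\infty .$$
For fixed $x$, this is the ordinary uniform norm of a polynomial, so the unweighted Bernstein inequality applies directly. A few lines then show that $P^*$ controls the local oscillation of $P$ and that $\int P^*d\mu\le A\|P\|_1$.

The proof therefore needs no reproducing kernel estimates, no Hardy–Littlewood theorem, no approximation of the weight, and no quoted weighted inequality. The polynomial estimates treat the endpoints like all other points. The estimate of $\lambda_m$, quoted in [8], becomes a short corollary. The weights and both bounds on them come from one smooth minimization.

The supporting ideas are known. Powers of the Fejér kernel are standard peak polynomials; see [7] and [6, Lemma 3.1]. The observation that a polynomial stays above half its maximum on an interval of length about $1/n$ is the classical route to Nikolskii's inequality. Obtaining the weights as small relative corrections of the cell masses follows [1]. Finding such corrections by convex minimization is familiar from calibration in survey sampling [4].

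## 2. The maximal function

For $x,y\in[-1,1]$ put
$$
d(x,y)=|\arccos x-\arccos y|,\qquad B(x,r)=\{y:d(x,y)\le r\},\qquad V(x,r)=\mu(B(x,r)).
$$

Bernstein's inequality [14, Chapter X] states that $\max|T'|\le n\max|T|$ for every trigonometric polynomial $T$ of degree at most $n$. Applied to $T(\theta)=P(\cos\theta)$, it gives

$$
|P(x)-P(y)|\le n\,d(x,y)\,\|P\|_\infty\qquad(P\in\Pi_n). \tag{B}
$$

In Sections 2 and 3, $\mu$ is any nonzero finite positive Borel measure on $[-1,1]$ that is *doubling*: for some $D\ge1$ and some integer $s\ge1$,

$$
V(x,tr)\le D\,t^s\,V(x,r)\qquad(x\in[-1,1],\ r>0,\ t\ge1). \tag{D}
$$

In particular, every ball has positive measure. We check (D) for Jacobi weights in Section 4. The letter $C$ denotes constants depending only on $D$ and $s$.

**Lemma 2** (peak polynomials). *Let $n\ge1$ be an integer. There are polynomials $Q_x\in\Pi_{n-1}$, depending continuously on $x\in[-1,1]$, such that $Q_x(x)=1$, $0\le Q_x\le2$ on $[-1,1]$, and*

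$$
\int Q_x(y)\,d\mu(y)\le C\,V(x,1/n),\qquad \int Q_x(y)\,d\mu(x)\le C\,V(y,1/n). \tag{3}
$$

*Proof.* Let $k=s+2$ and $\ell=\lceil n/k\rceil$. Define
$$
J(t)=\Big(\frac{\sin(\ell t/2)}{\ell\sin(t/2)}\Big)^{2k},\qquad
Q_{\cos\theta}(\cos\varphi)=\frac{J(\varphi-\theta)+J(\varphi+\theta)}{1+J(2\theta)} .
$$
The function $J$ is an even trigonometric polynomial of degree $k(\ell-1)<n$, with $0\le J\le1=J(0)$. The last numerator is even in $\varphi$, so $Q_x\in\Pi_{n-1}$. Clearly $Q_x(x)=1$ and $0\le Q_x\le 2$.

For $\theta,\varphi\in[0,\pi]$ we have $\sin\frac{\varphi+\theta}2\ge\big|\sin\frac{\varphi-\theta}2\big|\ge|\varphi-\theta|/\pi$. Hence
$$
Q_x(y)\le2\min\Big\{1,\frac{\pi k}{n\,d(x,y)}\Big\}^{2k}\le C\,(1+n\,d(x,y))^{-s-2}.
$$
Split the first integral in (3) over the sets where $j-1\le n\,d(x,y)<j$. By (D), it is at most
$$
C\sum_{j\ge1}j^{-s-2}\,V(x,j/n)\le CD\,V(x,1/n)\sum_{j\ge1}j^{-2}.
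$$
Our bound on $Q_x(y)$ is symmetric in $x$ and $y$, so the same computation bounds the second integral. ∎

**Lemma 3** (main lemma). *Let $n\ge 1$, $P\in\Pi_n$ and $P^*(x)=\|PQ_x\|_\infty$, with $Q_x$ as in Lemma 2.*

(a) *There is $A=A(D,s)\ge1$ such that $\int P^*\,d\mu\le A\|P\|_1$.*

(b) *If $d(x,z)\le1/(4n)$, then*
$$|P(z)|\le2P^*(x)\qquad\text{and}\qquad|P(x)-P(z)|\le6n\,d(x,z)\,P^*(x).$$

*Proof.* (a) Fix $x$, let $|PQ_x|$ attain its maximum at $u$, and put $r=1/(4n)$. Since $PQ_x\in\Pi_{2n}$, (B) gives $|PQ_x|\ge P^*(x)/2$ on $B(u,r)$. For $y\in B(u,r)$, (D) gives $V(y,1/n)\le V(u,5r)\le C\,V(u,r)$. Therefore

$$
P^*(x)\le\frac2{V(u,r)}\int_{B(u,r)}|P|\,Q_x\,d\mu\le C\int|P(y)|\,\frac{Q_x(y)}{V(y,1/n)}\,d\mu(y). \tag{4}
$$

Integrate with respect to $d\mu(x)$. Fubini's theorem and the second bound in (3) give (a).

(b) Put $t=2n\,d(x,z)\le\frac12$. Apply (B) to $PQ_x$ and to $Q_x$, using $Q_x(x)=1$ and $\|Q_x\|_\infty\le2$:
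$$
|P(x)-P(z)Q_x(z)|\le t\,P^*(x),\qquad|1-Q_x(z)|\le t .
$$
Thus $Q_x(z)\ge\frac12$, so $|P(z)|\le2P^*(x)$. It follows that $|P(x)-P(z)|\le tP^*(x)+t|P(z)|\le3tP^*(x)$. ∎

**Corollary 4.** *For all $m\ge1$ and $x\in[-1,1]$,*
$$C^{-1}V(x,1/m)\le\lambda_m(x)\le C\,V(x,1/m).$$

*Proof.* For the upper bound, take $n=m$ and $P=Q_x$ in (1), and use $Q_x^2\le2Q_x$ and (3).

For the lower bound, let $P\in\Pi_{m-1}$ with $P(x)=1$, and apply Lemma 3 to $P^2$ with $n=2m$. By (b), $(P^2)^*\ge\frac12$ on $B(x,1/(8m))$. By (a), $V(x,1/(8m))\le2A\int P^2d\mu$. Now use (D) and (1). ∎

## 3. The weights

**Proposition 5.** *Let $Z\subset[-1,1]$ be finite, and let $(E_z)_{z\in Z}$ be a Borel partition of $[-1,1]$ with $E_z\subset B(z,\delta)$. Put $v_z=\mu(E_z)$. Let $0<\varepsilon<1$, and let $n\ge0$ be an integer with $n\delta\le\varepsilon/(18A)$. Then*

$$
\Big(1-\frac\varepsilon3\Big)\|P\|_1\le\sum_z v_z|P(z)|\le\Big(1+\frac\varepsilon3\Big)\|P\|_1\qquad(P\in\Pi_n). \tag{5}
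$$

*Moreover, there are weights $w_z$ with $|w_z-v_z|\le\varepsilon v_z$ such that $\sum_z w_zP(z)=\int P\,d\mu$ for all $P\in\Pi_n$.*

*Proof.* For $P\in\Pi_n$ we have

$$
\sum_z\int_{E_z}|P(x)-P(z)|\,d\mu(x)\le\frac\varepsilon3\|P\|_1. \tag{6}
$$

Indeed, if $n=0$ the left side vanishes. If $n\ge1$, then $\delta\le1/(4n)$, and Lemma 3 bounds the left side by $6n\delta\int P^*d\mu\le6An\delta\|P\|_1$.

By the triangle inequality, (6) gives (5). It also shows that the error
$$L(P)=\int P\,d\mu-\sum_z v_zP(z)$$
satisfies $|L(P)|\le\frac\varepsilon3\|P\|_1$.

Consider the smooth function
$$
F(P)=\varepsilon\sum_z v_z\sqrt{1+P(z)^2}-L(P)
$$
on the finite-dimensional normed space $(\Pi_n,\|\cdot\|_1)$. By (5),
$$F(P)\ge\tfrac{2\varepsilon}3\|P\|_1-\tfrac\varepsilon3\|P\|_1=\tfrac\varepsilon3\|P\|_1 .$$
So $F$ attains its minimum at some $R\in\Pi_n$. Its derivative at $R$ vanishes in every direction $P\in\Pi_n$, that is,
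$$
L(P)=\varepsilon\sum_z v_z\frac{R(z)}{\sqrt{1+R(z)^2}}\,P(z).
$$
Hence the weights
$$
w_z=v_z\Big(1+\frac{\varepsilon R(z)}{\sqrt{1+R(z)^2}}\Big)
$$
have both required properties. ∎

## 4. Proof of Theorem 1

We write $\asymp$ for two-sided bounds with positive constants.

**Jacobi measures satisfy (D).** In this step the constants depend only on $\alpha,\beta$. The substitution $x=\cos\varphi$ turns $d\mu$ into $W(\varphi)\,d\varphi$, where $W(\varphi)\asymp\varphi^{2\alpha+1}(\pi-\varphi)^{2\beta+1}$. The reflection $x\mapsto-x$ exchanges $\alpha$ and $\beta$, so it suffices to consider centres $\cos\theta$ with $0\le\theta\le\pi/2$. For these we claim that

$$
V(\cos\theta,r)\asymp r\,(\theta+r)^{2\alpha+1}\qquad(0<r\le\pi). \tag{7}
$$

If $r\ge\pi/4$, both sides are $\asymp1$. Otherwise $W(\varphi)\asymp\varphi^{2\alpha+1}$ on the interval of integration $I=[\theta-r,\theta+r]\cap[0,\pi]$, and there are two cases.

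- If $\theta\ge2r$, then $I$ has length $2r$ and $\varphi\asymp\theta+r$ on $I$, which gives (7).
- If $\theta<2r$, then $[\theta+r/2,\theta+r]\subset I\subset[0,3r]$. Since $2\alpha+1>-1$, both sides of (7) are $\asymp r^{2\alpha+2}$.

As $V(x,r)$ is constant for $r\ge\pi$, (7) gives (D) with $s=\lceil\max\{1,2\alpha+2,2\beta+2\}\rceil$. In particular, $A$ depends only on $\alpha,\beta$.

**Conclusion.** Assign each point of $[-1,1]$ to its nearest node in the metric $d$, breaking ties arbitrarily. Let $E_z$ be the set of points assigned to $z$. By (2),
$$
B\Big(z,\frac{\pi}{3\rho m}\Big)\subset E_z\subset B\Big(z,\frac{2\pi}m\Big).
$$
So (D) and Corollary 4 give

$$
v_z=\mu(E_z)\asymp V(z,1/m)\asymp\lambda_m(z), \tag{8}
$$

with constants depending only on $\alpha,\beta,\rho$.

Put $a=1/(72\pi A)$. Apply Proposition 5 with $\varepsilon=\frac12$, $\delta=2\pi/m$ and $n=\lfloor am\rfloor$. This is allowed because $n\delta\le2\pi a=\varepsilon/(18A)$. We obtain weights satisfying (i) and
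$$0<\tfrac12v_z\le w_z\le\tfrac32v_z .$$
These bounds give (ii) by (8). They give (iii) by (5), since $\frac12\cdot\frac56=\frac5{12}$ and $\frac32\cdot\frac76=\frac74$. ∎

## 5. Remarks

Neither remark is needed for Theorem 1. They show that the same argument recovers other known results of this type [2, 3].

**Other exponents.** Let $1\le p<\infty$. In (4), average $|PQ_x|^p$ instead of $|PQ_x|$, and use $Q_x^p\le2^{p-1}Q_x$. This gives
$$\int(P^*)^p\,d\mu\le4^{p-1}A\int|P|^p\,d\mu,$$
so $\|P^*\|_{L^p(\mu)}\le4A\|P\|_{L^p(\mu)}$. With the parameters of Section 4, Lemma 3(b) shows that the step function equal to $P(z)$ on $E_z$ lies within $\frac23\|P\|_{L^p(\mu)}$ of $P$. Hence the same weights satisfy
$$
\Big(\sum_z w_z|P(z)|^p\Big)^{1/p}\asymp\|P\|_{L^p(\mu)}\qquad(P\in\Pi_{am}),
$$
with absolute constants.

**Spheres.** Sections 2 and 3 also apply to any doubling measure on a Euclidean sphere, with $d$ the geodesic distance. Inequality (B) follows by restricting to great circles. In Lemma 2 take $Q_x(y)=J(d(x,y))$, which is a polynomial in $x\cdot y$ of degree less than $n$. Nothing else changes.
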